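\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\ub{{\overline u}}
\def\vb{{\overline v}}

\begin{document}

\title{Exact results for the fixed-dimension renormalization-group flow
of the two-dimensional cubic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional $N$-vector cubic model is studied in the zero-momentum
scheme, whose renormalization-group (RG) functions are known to five loops.
We obtain exact results that require no resummation. Near the Ising fixed
point, the isotropic coupling is a universal multiple of the marginal
energy-energy coupling. This gives the first two non-vanishing coefficients of
the $\beta$ function in closed form for all $N$. For $N\ge3$, we show that a
fixed point on the marginal trajectory ending at the Ising point must have
$\eta\ge3/10$ ($N=3$) or $\eta\ge(N-1)/2N$ ($N\ge4$), whatever its coupling
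strength. The cubic fixed point found at four and five loops does not meet
these bounds. For $N=2$, we compute the slope of the thermal exponent at the
Ising end of the line of fixed points and find a square-root singularity at the
$XY$ end. Both formulas proposed for this exponent are thereby disproved.
Interpolating the exact data gives the approximation
$\nu\simeq[1+(\vb_I/\vb^*)^{1/2}]/2$ along the whole line, where $\vb^*$ is the
cubic coupling and $\vb_I$ its Ising value.
\end{abstract}

\maketitle

\section{Introduction}

A magnet with an $N$-component order parameter and cubic anisotropy is
described by
\begin{equation}
{\cal H}=\int d^2x\,\Big\{\frac12\sum_i\big[(\partial_\mu\phi_i)^2+r\phi_i^2\big]
+\frac1{4!}\sum_{i,j}(u_0+v_0\delta_{ij})\phi_i^2\phi_j^2\Big\}.
\label{H}
\end{equation}
Its RG functions in the zero-momentum massive scheme were computed to four
loops by Calabrese and Celi \cite{CC}, and to five loops by Calabrese, Orlov,
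Pakhnin, and Sokolov \cite{COPS}. These analyses left two questions open.

The first concerns $N\ge3$. The resummed $\beta$ functions have a cubic fixed
point with $u,v>0$. It drifts toward the Ising point when the fifth loop is
added, and on this evidence Ref.~\cite{COPS} judged it a probable artifact.
The mapping onto the Gross-Neveu model \cite{GW,Shankar,Shalaev} shows that the
Ising point is marginally stable. That statement is local, however, and has not
been expressed in the couplings of Refs.~\cite{CC,COPS}. More recently, Makoudi
and Delfino \cite{MD} found that scale-invariant scattering theory has only free
solutions for $N>2$. Their method assumes that the massless excitations form a
single vector multiplet with elastic scattering, and it gives no information
on the $\beta$ functions.

The second concerns $N=2$, where a line of fixed points joins the Ising and
$XY$ points \cite{JKKN,Kad}. Along it $y=2-1/\nu$ rises from 1 to 2. In terms of
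$x=(2/\pi)\arctan(\vb^*/\ub^*)$, with $\ub,\vb$ defined below, two formulas have
been proposed:
\begin{equation}
y_{\rm a}=\frac2{1+x},\qquad y_{\rm b}=\frac4{4-(1-x)(2-x)} .
\label{conj}
\end{equation}
The first was conjectured in Ref.~\cite{CC}. The second was fitted to the
five-loop data in Ref.~\cite{COPS}, where the exact dependence was posed as an
open problem. The scaling limit along the line is integrable \cite{DG}, and the
four-point coupling is known at its two ends \cite{Bal1,CHPV,PV}. To our
knowledge, no exact relation between $y$ and the couplings is available in
between.

Here we address both questions without resummation. The main results are the
$\beta$ function (\ref{beta}), the non-perturbative bounds (\ref{bounds}), and
the exact behavior (\ref{slope}) and (\ref{root}) at the two ends of the $N=2$
line. They rest on the usual assumptions of RG theory. The one-component model
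is in the Ising class. Dimensionless ratios in the symmetric phase are smooth
functions of the running couplings at the scale of the correlation length, up
to power corrections. A fixed point with integer $N\ge1$ is a unitary conformal
field theory with discrete spectrum. The interpolation (\ref{interp}) is an
approximation and is not used in deriving the other results.

In Sec.~\ref{sec2} we solve the model to first order in $u_0$ and all orders in
$v_0$. Section~\ref{sec3} treats in turn $N\ge3$, the random Ising model, and
$N=2$. Section~\ref{sec4} contains our conclusions.

\section{Fixed-dimension couplings near the Ising axis}
\label{sec2}

\subsection{Renormalization of the theory}

Let $\chi$ be the susceptibility, $\xi=1/m$ the second-moment correlation
length, and $\chi_{ijkl}$ the connected four-point function at zero momentum.
The renormalization conditions of Ref.~\cite{COPS} are equivalent to
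\begin{equation}
u=-\frac{3\chi_{1122}}{\chi^2\xi^2},\qquad
w\equiv u+v=-\frac{\chi_{1111}}{\chi^2\xi^2},\qquad
Z_\phi=m^2\chi,\qquad Z_t^{-1}=\frac{\partial\chi^{-1}}{\partial r}.
\label{def}
\end{equation}
We use the same rescaled couplings,
\begin{equation}
\ub=\frac{N+8}{24\pi}\,u,\qquad \vb=\frac3{8\pi}\,v .
\end{equation}
With derivatives taken at fixed $u_0$ and $v_0$, the RG functions are
$\bar\beta_\ub=\frac12\,m\,\partial_m\ub$ and
$\eta_{\phi,t}=m\,\partial_m\ln Z_{\phi,t}$. The function $y=\eta_\phi-\eta_t$
equals $2-1/\nu$ at a fixed point. The Ising point has $u=0$ and \cite{CHPV}
\begin{equation}
v=w_I=14.6973,\qquad \vb_I=1.75436 .
\end{equation}

\subsection{First order in $u_0$}

Put $E_i=\phi_i^2/2$. The Hamiltonian (\ref{H}) consists of $N$ one-component
theories with coupling $u_0+v_0$, together with the interaction
$(u_0/3)\sum_{i<j}\int E_iE_j$. In the one-component theory define
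\begin{equation}
e=\langle E\rangle,\qquad C=-\frac{\partial e}{\partial r},\qquad
F=m^2\Big(\frac{\partial\ln\chi}{\partial r}\Big)^2 .
\end{equation}
Writing $E_i=e+\delta E_i$ splits the interaction, up to a constant, into
\begin{equation}
\frac{(N-1)u_0e}3\sum_i\int\delta E_i+\frac{u_0}3\sum_{i<j}\int\delta E_i\,\delta E_j .
\label{split}
\end{equation}
The first term replaces $r$ by $r'=r+(N-1)u_0e/3$. At first order the second
term does not affect the correlations of a single component, because
$\langle\delta E_j\rangle=0$. Hence $\chi$, $m$, and $w$ are those of the
one-component theory at $r'$. As functions of $m$, both $w$ and $\eta_\phi$ are
unchanged at this order.

Only the second term contributes to $\chi_{1122}$, and its contribution
factorizes:
\begin{equation}
\chi_{1122}=-\frac{u_0}3\Big[\int d^2x\,d^2x'\,
\langle\phi(x)\phi(x')\,\delta E(0)\rangle\Big]^2
=-\frac{u_0}3\Big(\frac{\partial\chi}{\partial r}\Big)^2 .
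\end{equation}
Therefore
\begin{equation}
u=u_0F+O(u_0^2).
\label{uF}
\end{equation}
Next, $Z_t^{-1}$ acquires the factor
$\partial r'/\partial r=1-(N-1)u_0C/3$. Taking the logarithmic derivative and
eliminating $u_0$ with Eq.~(\ref{uF}), we find
\begin{equation}
y=y_I(w)+(N-1)\,b(w)\,u+O(u^2),\qquad b=-\frac{m\,\partial_mC}{3F},
\label{yb}
\end{equation}
where $y_I$ is the function $y$ of the one-component theory.

These relations hold for every $m$, so they can be tested against the series.
Since $F=Z_\phi^2/(m^2Z_t^2)$, Eq.~(\ref{uF}) implies
$\bar\beta_\ub=\ub\,[y_I-1]+O(\ub^2)$. In Table I of Ref.~\cite{COPS}, the
coefficient of $\ub\,\vb^5$ is $0.555161$. Tables III and IV there give
$-0.013736+0.568897$ for the coefficient of $\vb^5$ in $y_I$, in agreement.

\subsection{The critical limit}

As $r\to r_c$, the gap of the one-component theory is $M\simeq M'(r-r_c)$, with
$M'$ non-universal. We use three known properties of the Ising class
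\cite{MW,CHPV}:
\begin{equation}
\chi\propto M^{-\gamma},\qquad f_{\rm sing}=\frac{M^2}{4\pi}\ln M,\qquad m=\rho M,
\end{equation}
where $\gamma=7/4$ and $\rho=1.000402074$. Since $C=-\partial_r^2f$, it follows
that
\begin{equation}
F\to\gamma^2\rho^2M'^2,\qquad m\,\partial_mC\to-\frac{M'^2}{2\pi}.
\label{lim}
\end{equation}
The constant $M'$ cancels from $b$, which tends to $1/U$ with
\begin{equation}
U=6\pi\gamma^2\rho^2=\frac{147\pi}8\,\rho^2=57.7732 .
\end{equation}
The natural expansion variable is therefore
\begin{equation}
X=\frac uU=\frac{\ub}{\kappa(N+8)},\qquad \kappa=\frac{49}{64}\rho^2=0.76624 .
\end{equation}
Up to corrections that vanish as powers of $m$,
\begin{equation}
w=w_I+O(X^2),\qquad y=1+(N-1)X+O(X^2),\qquad \eta_\phi=\tfrac14+O(X^2).
\label{first}
\end{equation}

The value of $U$ is hard to obtain from the series. Table IV of
Ref.~\cite{COPS} gives, on the Ising axis,
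$12\pi b=1+0.0583\,\vb^2-0.0579\,\vb^3+0.0797\,\vb^4+\dots$, whereas the exact
limit is $12\pi/U=0.6525$. The curvature of $M(r)$ generically produces
corrections of relative order $m\ln m$ in Eq.~(\ref{lim}), while $w_I-w$
vanishes as $m^{7/4}$ \cite{CCCPV}. Thus $b(w)$ reaches its limit with infinite
slope, which analytic approximants cannot reproduce.

\section{Analysis of the flow}
\label{sec3}

\subsection{The $\beta$ function on the marginal trajectory}

At the Ising point the model is equivalent to $N$ free Majorana fermions
$\psi_i$. Their energy operators $\varepsilon_i=i\psi_i\bar\psi_i$ are normalized
by $\langle\varepsilon_i(x)\varepsilon_i(0)\rangle=|x|^{-2}$. Comparison with
Eq.~(\ref{lim}) gives $\delta E_i\simeq(M'/2\pi)\,\varepsilon_i$. The second term
of Eq.~(\ref{split}) becomes
\begin{equation}
\frac g{2\pi}\sum_{i<j}\int\varepsilon_i\varepsilon_j,\qquad g=\frac{u_0M'^2}{6\pi}.
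\label{GN}
\end{equation}
This is the Gross-Neveu interaction, and it is invariant under $O(N)$ rotations
of the fermions \cite{Shankar}.

Apart from the temperature and Eq.~(\ref{GN}), all scalar perturbations with
cubic symmetry are irrelevant. To break the fermionic $O(N)$ symmetry, such a
perturbation must contain four fermions with the same index. The lowest one is
$\sum_i\psi_i\partial\psi_i\,\bar\psi_i\bar\partial\bar\psi_i$, of dimension 4.
Trajectories near the Ising point are thus attracted to a single curve on which
the $O(N)$ symmetry is exact. We call it the marginal trajectory. By
Eq.~(\ref{first}), it leaves the Ising point along
\begin{equation}
\vb=\vb_I-\frac{9\,\ub}{N+8}+O(\ub^2).
\label{tangent}
\end{equation}

The two-loop flow of the Gross-Neveu coupling is \cite{Wetzel}
\begin{equation}
\mu\frac{dg}{d\mu}=(N-2)\,[\,g^2+g^3+O(g^4)\,],
\end{equation}
in the normalization in which $\sum_i\varepsilon_i$ has dimension
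$1+(N-1)g+O(g^2)$. By Eqs.~(\ref{uF}), (\ref{lim}), and (\ref{GN}), $X=g$ at
first order. Hence $X=g+c_1g^2+\dots$, with $g$ evaluated at $\mu=m$. The unknown
$c_1$ drops out of the first two coefficients, because
$(1+2c_1g)(g^2+g^3)=X^2+X^3+O(X^4)$. We obtain, for every $N$,
\begin{equation}
\bar\beta_\ub=\frac{N-2}{2\kappa(N+8)}\,\ub^2
\Big[1+\frac{\ub}{\kappa(N+8)}+O(\ub^2)\Big].
\label{beta}
\end{equation}
Each of these coefficients involves all orders of the expansion in $\vb$.

\subsection{The cubic model for $N\ge3$}

Table~\ref{t1} shows the reported cubic fixed points in the new variable. The
resummed series place the Ising point at $\vb\simeq1.8$, so within their accuracy
all these points lie on the line (\ref{tangent}). They also lie at weak
coupling, $X\lesssim0.1$, where the bracket in Eq.~(\ref{beta}) is
$1+X+O(X^2)$. For it to vanish at the five-loop point with $N=3$, the
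coefficient of $X^2$ would have to be about $-260$.

\begin{table}[t]
\caption{Cubic fixed points obtained by conformal mapping in
Refs.~\cite{CC,COPS} (central values), and the corresponding $X$.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{cc|cc|ccc}
loops&$N$&$\ub^*$&$\vb^*$&$\vb^*+9\ub^*/(N+8)$&$X$&$(N-2)X$\\ \hline
4&3&0.83&1.12&1.80&0.098&0.10\\
4&4&0.54&1.43&1.84&0.059&0.12\\
4&8&0.24&1.72&1.86&0.020&0.12\\
5&3&0.54&1.35&1.79&0.064&0.064\\
5&4&0.32&1.58&1.82&0.035&0.070\\
5&8&0.14&1.74&1.82&0.011&0.069
\end{tabular}
\end{ruledtabular}
\end{table}

Equation (\ref{beta}) also explains where these zeros come from. The term
linear in $\ub$ is $\ub\,[y_I-1]$, which vanishes at the Ising point. An
approximant that assigns it a small value $\delta\,\ub$ splits the double zero
and creates a second one at $(N-2)X\simeq-2\delta$. Since $\delta$ belongs to the
one-component theory, it does not depend on $N$. The last column of
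Table~\ref{t1} is indeed nearly constant at each order.

An expansion alone cannot exclude a zero, so we now give a non-perturbative
argument. Suppose that $\bar\beta_\ub$ vanishes somewhere on the marginal
trajectory with $X>0$, and consider the zero nearest to the Ising point. It
defines a conformal theory from which an $O(N)$-symmetric flow runs to $N$ free
fermions. We proceed in three steps.

(i) \emph{The level is quantized.} The $O(N)$ currents are conserved along the
flow. At a conformal point they split into holomorphic and antiholomorphic
parts, which generate two affine $so(N)$ algebras \cite{Affleck}. By parity, the
two algebras have the same level $k$. We normalize the currents so that the
free ones, $J^{ij}=i\psi_i\psi_j$, have $k=1$:
\begin{equation}
J^a(z)J^b(z')\sim\frac{k\,\delta^{ab}}{(z-z')^2}+\frac{if^{abc}J^c(z')}{z-z'}.
\end{equation}
Unitarity requires $k$ to be an integer for $N\ge4$, and $2k$ to be an integer
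for $N=3$ \cite{GO}. For $N=4$ the two $su(2)$ factors have equal levels, because
a reflection exchanges them.

(ii) \emph{The level exceeds one.} This step is the $k$-theorem \cite{VC} in
strict form. Along the flow, conservation and positivity give
\begin{equation}
\langle J^a_\mu(p)J^b_\nu(-p)\rangle\propto\delta^{ab}
\Big(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}\Big)
\int d\sigma(s)\,\frac{p^2}{p^2+s},\qquad d\sigma\ge0,
\end{equation}
up to a contact term. The infrared level is the weight of $\sigma$ at $s=0$,
which is 1. The level $k$ at the hypothetical fixed point is the total weight.
If $k=1$, then $\sigma$ has no weight at $s>0$. In that case
$\epsilon_{\mu\nu}\partial_\mu J^a_\nu$ has a vanishing two-point function at
separated points, and so vanishes along the whole flow. But near the Ising point
the interaction (\ref{GN}) is proportional to $g\sum_aJ^a\bar J^a$, and the
equations of motion give
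\begin{equation}
\epsilon_{\mu\nu}\partial_\mu J^a_\nu\propto g\,f^{abc}J^b\bar J^c .
\end{equation}
This is nonzero for $N\ge3$ and $g\ne0$. Hence $k>1$. Combined with (i), we have
$k\ge3/2$ for $N=3$ and $k\ge2$ for $N\ge4$.

(iii) \emph{The level bounds $\eta$.} The fermion $\psi_1$ changes sign when
carried around the spin field $\phi_1$. Therefore the $N-1$ currents $J^{1j}$ are
antiperiodic around $\phi_1$, and the others are periodic. This monodromy is
preserved along the flow.

Let $|\Omega\rangle$ be a state of lowest conformal weight $h$ in this twisted
sector. It is annihilated by all modes $J^a_n$ with $n>0$. For an antiperiodic
current, the commutator $[J^a_n,J^a_{-n}]=kn$ gives
\begin{equation}
\langle\Omega|J^a(z)J^a(z')|\Omega\rangle
=k\sum_{n=\frac12,\frac32,\dots}n\,z^{-n-1}z'^{\,n-1}
=\frac{k\,(z+z')}{2\sqrt{zz'}\,(z-z')^2}.
\end{equation}
After the double pole is subtracted, the limit $z'\to z$ is $k/(8z^2)$. For a
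periodic current the same limit is
$\langle\Omega|(J_0^a)^2|\Omega\rangle/z^2$, with a non-negative coefficient.

The stress tensor is the sum of the Sugawara term
$\sum_a{:}J^aJ^a{:}\,/[2(k+N-2)]$ and a commuting remainder. By unitarity, the
remainder has non-negative central charge and weights \cite{GO}. Thus
$h\ge(N-1)k/[16(k+N-2)]$, and the same holds for $\bar h$. Since $\eta$ is twice
the scaling dimension of $\phi_1$,
\begin{equation}
\eta\ge\frac{(N-1)\,k}{4(k+N-2)},\qquad c\ge\frac{N(N-1)\,k}{2(k+N-2)},
\end{equation}
where $c$ is the central charge. At $k=1$ the right-hand sides are the Ising
values $1/4$ and $N/2$, as they should be. Both increase with $k$, so step (ii)
gives
\begin{equation}
\begin{aligned}
\eta&\ge\frac3{10},&\qquad c&\ge\frac95&\qquad&(N=3),\\
\eta&\ge\frac{N-1}{2N},&\qquad c&\ge N-1&\qquad&(N\ge4).
\end{aligned}
\label{bounds}
\end{equation}

No assumption on the size of $X$ was made. Any first zero on the marginal
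trajectory is therefore separated from the Ising point by a finite gap in $\eta$
and in $c$. The reported cubic fixed point shows no such gap. For $N=3$ its
estimated exponent is $\eta=0.17(8)$ \cite{CC}, and Eq.~(\ref{first}) gives
$\eta=1/4$ up to terms of order $X^2\lesssim10^{-2}$. For $N\to\infty$ the cubic
fixed point has exactly the Ising value $\eta=1/4$ \cite{Emery}, whereas the
bound tends to $1/2$. We conclude that it is not a zero of the exact $\beta$
functions on this trajectory. The argument does not constrain distant fixed
points that lack the fermionic $O(N)$ symmetry.

\subsection{The random Ising model}

Integrating Eq.~(\ref{beta}) gives
\begin{equation}
u\simeq\frac U{(N-2)\ln\xi}\qquad(\xi\to\infty).
\label{log}
\end{equation}
This holds for $N>2$ with $u>0$, and for $N<2$ with $u<0$. The logarithm is
known \cite{Shalaev}; the amplitude $U$ is the new information.

For $N=0$, $\chi_{1122}/L^2$ is the sample-to-sample variance of the
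susceptibility in a box of side $L\gg\xi$ \cite{AH}. The relative variance in
the weakly disordered Ising model is then, with no free parameter,
\begin{equation}
\frac{{\rm Var}\,\chi}{\chi^2}=-\frac u3\,\frac{\xi^2}{L^2}
\simeq\frac{49\pi\rho^2}{16\ln\xi}\,\frac{\xi^2}{L^2}
=\frac{9.629}{\ln\xi}\,\frac{\xi^2}{L^2}.
\end{equation}

\subsection{The cubic model for $N=2$}

For $N=2$ the marginal trajectory is the line of fixed points. At its Ising end,
Eq.~(\ref{first}) reads
\begin{equation}
u^*=U(y-1)+O\big((y-1)^2\big),\qquad v^*=w_I-U(y-1)+O\big((y-1)^2\big).
\label{Iend}
\end{equation}
To first order, $1-x=2\ub^*/(\pi\vb_I)$ and $\ub^*=10\kappa(y-1)$. Therefore
\begin{equation}
y=1+\frac{16\pi\vb_I}{245\rho^2}\,(1-x)+O\big((1-x)^2\big),\qquad
\frac{16\pi\vb_I}{245\rho^2}=0.3596 .
\label{slope}
\end{equation}
The formulas (\ref{conj}) have slopes $1/2$ and $1/4$, so neither is exact.

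We turn to the $XY$ end. Write $\Phi=\phi_1+i\phi_2\propto e^{i\theta}$. Three
couplings are marginal at the Kosterlitz-Thouless point: the vortex fugacity
$z_0$, the coefficient $z_4$ of $\cos4\theta$, and $h_3=2-\pi K$, where $K$ is
the stiffness. With $h_{1,2}=z_0\pm z_4$ suitably normalized, the flow in the
logarithmic length scale $l$ is \cite{JKKN,Kad}
\begin{equation}
\frac{dh_1}{dl}=h_2h_3,\qquad\frac{dh_2}{dl}=h_3h_1,\qquad\frac{dh_3}{dl}=h_1h_2 .
\end{equation}
The plane $h_1=h_2$ is $O(2)$ symmetric. The diagonal $h_1=h_2=h_3>0$ is the
massive $XY$ theory. For $v_0>0$ the line of fixed points is $h_2=h_3=0$,
$h_1>0$.

The trajectory that leaves a point of this line for the disordered phase lies
in the plane $h_2=h_3\equiv h_\perp>0$. In that plane the theory is the
sine-Gordon model. Its flow to all orders can be written as \cite{Zam}
\begin{equation}
\frac{dh_1}{dl}=\frac{h_\perp^2}{1+h_1/2},\qquad
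\frac{dh_\perp}{dl}=\frac{h_1h_\perp}{1+h_1/2}.
\end{equation}
The quantity $h_1^2-h_\perp^2\equiv4\lambda^2$ is conserved. Linearizing at
$h_\perp=0$ gives $1/\nu=2\lambda/(1+\lambda)$, that is,
\begin{equation}
\lambda=\frac1{2\nu-1}=\frac{2-y}y .
\label{lambda}
\end{equation}

Follow this trajectory until $h_\perp$ reaches a fixed small value $h_0$. There
\begin{equation}
h_1=\sqrt{h_0^2+4\lambda^2},\qquad
z_4=\frac{h_1-h_0}2=\frac{\lambda^2}{h_0}+O(\lambda^4).
\label{section}
\end{equation}
On this section the correlation length is finite in units of the running
cutoff, even at $\lambda=0$. The ratios (\ref{def}) are constant along the
trajectory, and on the section they are smooth functions of $h_1$. Hence $u^*$
and $v^*$ are smooth functions of $\lambda^2$. Balog \cite{Bal2} used this kind of
smoothness to compute lattice artifacts of $O(2)$-invariant quantities in the
$XY$ model. Here we need it for the anisotropic coupling.

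It remains to show that $v^*$ really has a term of order $\lambda^2$. From
Eq.~(\ref{def}),
\begin{equation}
\chi_{\Phi\Phi\Phi\Phi}=2\chi_{1111}-6\chi_{1122}=-2v\,\chi^2\xi^2 .
\end{equation}
This vanishes in the $O(2)$-symmetric plane. To first order in $z_4$, $v$ is a
positive multiple of
\begin{equation}
z_4\int d^2x_1\cdots d^2x_4\,
\big\langle e^{i\theta(x_1)}e^{i\theta(x_2)}e^{i\theta(x_3)}e^{i\theta(x_4)}
e^{-4i\theta(0)}\big\rangle_{XY}.
\end{equation}
No proper subset of the charges is neutral, so there is nothing to subtract.
The integrand is non-negative by Ginibre's inequality \cite{Gin}. It is nonzero
at short distances, where it reduces to a Coulomb-gas correlator. The integral
converges because the theory is massive. Together with Eq.~(\ref{section}), this
gives
\begin{equation}
v^*=A\lambda^2+O(\lambda^4),\qquad u^*=w_{XY}+O(\lambda^2),\qquad A>0,
\label{XYend}
\end{equation}
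where $w_{XY}$ is the four-point coupling of the $XY$ model.

Since $\vb/\ub=9v/(10u)$, we have $x\simeq9A\lambda^2/(5\pi w_{XY})$. Equation
(\ref{lambda}) then yields
\begin{equation}
y=2-\Big(\frac{20\pi w_{XY}}{9A}\Big)^{1/2}\sqrt x+O(x).
\label{root}
\end{equation}
Both formulas (\ref{conj}) approach 2 linearly, so they fail at this end as
well. So does any approximant for $y$ that is analytic in the couplings at the
$XY$ point.

These results single out $\lambda^2$ as the variable in which to describe the
whole line. At $\lambda=1$ we have $dy/d\lambda^2=-1/4$, and Eq.~(\ref{Iend})
gives
\begin{equation}
\frac{dv^*}{d\lambda^2}=-\frac{du^*}{d\lambda^2}=\frac U4=14.443 .
\end{equation}
If $u^*$ and $v^*$ were linear in $\lambda^2$, this number would equal both
$w_I=14.697$ and $w_{XY}\simeq13.65$ \cite{PV}. The three numbers have
independent origins, and they agree to $2\%$ and $6\%$. This supports
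Eqs.~(\ref{Iend}) and (\ref{XYend}) jointly, and it suggests that the line is
nearly linear in $\lambda^2$.

The quadratic polynomials that match the values at both ends and the slopes at
the Ising end are
\begin{equation}
\begin{aligned}
v^*&\simeq\lambda^2\,[\,14.697+0.254\,(1-\lambda^2)\,],\\
u^*&\simeq(1-\lambda^2)\,[\,14.443-0.79\,(1-\lambda^2)\,].
\end{aligned}
\label{interp}
\end{equation}
They give $A\simeq14.95$ and $2-y\simeq2.5\sqrt x$ near the $XY$ point. Dropping
the small curvature of $v^*$ leaves
\begin{equation}
\nu\simeq\frac12\Big[1+\Big(\frac{\vb_I}{\vb^*}\Big)^{1/2}\Big].
\label{nu}
\end{equation}
Table~\ref{t2} compares Eq.~(\ref{interp}) with the earlier formulas. The
five-loop fit $y_{\rm b}$ is close to it near the Ising point, but exceeds it by
about $17\%$ for $x$ between $0.04$ and $0.2$. We have no bound on the error of
Eqs.~(\ref{interp}) and (\ref{nu}).

\begin{table}[t]
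\caption{The $N=2$ line from the interpolation (\ref{interp}). The last two
columns are the formulas (\ref{conj}) at the same $x$.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{c|ccc|c|cc}
$\lambda$&$\ub^*$&$\vb^*$&$x$&$y$&$y_{\rm a}$&$y_{\rm b}$\\ \hline
0&1.81&0&0&2&2&2\\
0.25&1.70&0.111&0.042&1.60&1.92&1.88\\
0.50&1.38&0.444&0.199&1.33&1.67&1.56\\
0.75&0.82&0.994&0.562&1.14&1.28&1.19\\
0.90&0.36&1.426&0.842&1.05&1.09&1.05\\
1&0&1.754&1&1&1&1
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}
\label{sec4}

We have related the zero-momentum couplings of the two-dimensional cubic model
exactly to the marginal couplings at its Ising and $XY$ points.

For $N\ge3$, the $\beta$ function has a double zero at the Ising point, with the
coefficients given in Eq.~(\ref{beta}). The first further zero on the marginal
trajectory, if there is one, must obey Eq.~(\ref{bounds}). The cubic fixed point
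of the four- and five-loop series does not, and its dependence on $N$ is that of
a double zero split by a resummation error. For $N=0$, the same calculation fixes
the universal amplitude of the susceptibility fluctuations.

For $N=2$, the thermal exponent leaves the Ising point with slope $0.3596$ and
reaches the $XY$ point with a square-root singularity. This rules out both
earlier formulas. A closed form for the interior of the line remains unknown.
The form-factor method of Ref.~\cite{Bal1}, applied to the scattering theory of
Ref.~\cite{DG}, could determine $A$ and test Eq.~(\ref{interp}). We have not
addressed the fixed point with $v<0$ reported in Ref.~\cite{COPS} for the $MN$
model.

\end{document}
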